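\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Fn}{\mathbb F_{q^n}}

\title{Indecomposable exceptional scattered sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bartoli, Marino, Neri and Vicino on indecomposable exceptional scattered sequences of order two. Their subspaces are written as graphs of a sum of two semilinear maps, and indecomposability is deduced as in Schur's lemma, without any estimate of intersections. As a byproduct, indecomposability is obtained over the field of definition $\Fn$ itself whenever $n\geq5$.
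\end{abstract}

\section{Introduction}

Among the rank-metric codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}, those attaining the Singleton-like bound are known as \emph{maximum rank distance (MRD) codes}. Many of them come from the scattered subspaces of Blokhuis and Lavrauw \cite{BL}. The link is due to Sheekey \cite{She}, who attached an MRD code to each linearized polynomial whose graph is scattered. Polynomials which keep this property over infinitely many extensions of their field of definition are called \emph{exceptional}, and very few are known; see \cite{BZ}.

Bartoli, Marino, Neri and Vicino \cite{BMNV} extended these notions to sequences of linearized polynomials in several variables. Here direct sums give trivial examples, so that one looks for \emph{indecomposable} ones. Generalizing an example from \cite{BMN}, they considered the $\fq$-subspaces
\[
U^{I,J,n}_{\alpha,\beta,\gamma}:=\left\{\left(x,y,x^{q^I}+\alpha y^{q^J},x^{q^J}+\beta y^{q^I}+\gamma y^{q^J}\right)\ :\ x,y\in\Fn\right\},
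\]
where $\alpha,\beta,\gamma\in\Fn^*$ and $I\neq J$ are positive integers, together with the polynomial
\begin{equation}\label{eq:P}
P(X):=\begin{cases}
X^{q^{J-I}+1}+\gamma X-\alpha\beta,&\text{if }I<J,\\
X^{q^{I-J}+1}+\gamma X^{q^{I-J}}-\alpha\beta,&\text{if }I>J.
\end{cases}
\end{equation}
Their main result \cite[Theorem 4.7]{BMNV} says that \emph{if $\gcd(I,J,n)=1$ and $P$ has no roots in $\Fn$, then $U^{I,J,n}_{\alpha,\beta,\gamma}$ is scattered and indecomposable over infinitely many extensions of $\Fn$}.

Most of the work in \cite{BMNV} goes into indecomposability. It is derived from \emph{evasiveness}, that is, from a bound on the intersection with every $2$-dimensional $\Fn$-subspace. That bound is proved through five cases, governed by the minors of a $3\times4$ matrix, and B\'ezout's theorem for plane curves. The later treatments known to us take the same route. Evasiveness gives the indecomposability of the sequences of higher order in \cite{BGM}, and the bound of \cite{BMNV} is used to exclude direct sums in \cite{Gia}.

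In this paper we prove the same result, Theorem \ref{thm:main}, without evasiveness. We write the subspace as the graph of $S+T$, with $S$ and $T$ semilinear. The hypothesis on $P$ then says that $Sv$ and $Tv$ form a basis for every $v\neq0$. This fact gives scatteredness at once. It also shows that a linear map sending the graph into itself is zero or invertible, so that no projection onto a proper summand can exist.

The tools have precedents. The proof of scatteredness is the computation of \cite[Theorem 4.2]{BMNV} in vector form; see also \cite[Theorem 2.4]{BGM}. Detecting direct sums by idempotents is standard, and is done for rank-metric codes in \cite{CDG,CZ}. In one variable, the matrices preserving a graph are studied in \cite{LZ,SZZ}, where they are shown to form a field under bounds on intersections. Our comparison of coefficients is a block version of the one used in \cite[Theorem 4.9]{BMNV} for the equivalence problem, and our last step is the argument of Schur's lemma. What we add is the observation that these two steps can replace the whole evasiveness argument.

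Section \ref{sec:prel} fixes the terminology, and Section \ref{sec:main} gives the proof, which ends with Theorem \ref{thm:main}. Two complements follow, neither of which is needed for it: Section \ref{sec:small} treats fields of small degree, and Section \ref{sec:evasive} recovers the evasiveness bound. Section \ref{sec:open} contains a question left open.

\section{Definitions and preliminary results}\label{sec:prel}

Throughout, $q$ is a prime power and $\K:=\F_{q^N}$. Composition of maps is written as a product.

\subsection{Semilinear maps}

An additive map $\varphi\colon\K^2\to\K^2$ is \textbf{semilinear of exponent $e$} if $\varphi(\lambda v)=\lambda^{q^e}\varphi(v)$ for all $\lambda\in\K$ and $v\in\K^2$. Exponents add under composition and only matter modulo $N$.

\begin{lemma}\label{lem:compare}
If $\varphi_0+\cdots+\varphi_{N-1}=0$, with $\varphi_e$ semilinear of exponent $e$, then every $\varphi_e$ is zero.
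\end{lemma}

\begin{proof}
Fix $v\in\K^2$. Each coordinate of $\sum_e\varphi_e(\lambda v)=\sum_e\lambda^{q^e}\varphi_e(v)$ is a polynomial in $\lambda$ of degree less than $q^N$ which vanishes on $\K$. Hence its coefficients are zero.
\end{proof}

\subsection{Scattered and indecomposable subspaces}

\begin{definition}
Let $U$ be an $\fq$-subspace of $\K^4$. It is \textbf{scattered} if, for nonzero $u\in U$ and $\lambda\in\K$, the condition $\lambda u\in U$ forces $\lambda\in\fq$. It is \textbf{maximum scattered} if in addition $\dim_{\fq}U=2N$. It is \textbf{decomposable} if there are nonzero $\K$-subspaces $V_1,V_2$ with
\[
\K^4=V_1\oplus V_2,\qquad U=(U\cap V_1)\oplus(U\cap V_2),
\]
and \textbf{indecomposable} otherwise.
\end{definition}

A direct sum as in \cite[Definition 3.3]{BMNV}, in any system of coordinates, is decomposable in this sense. So indecomposability as defined here implies that of \cite{BMNV}.

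\section{The family of indecomposable exceptional scattered sequences of order 2}\label{sec:main}

Fix $\alpha,\beta,\gamma\in\Fn^*$ and distinct positive integers $I,J$, and let $P$ be as in \eqref{eq:P}. Let $N$ be a multiple of $n$ and write $U_N:=U^{I,J,N}_{\alpha,\beta,\gamma}\subseteq\K^4$. The maps
\[
S(x,y):=\left(x^{q^I},\ \beta y^{q^I}\right),\qquad T(x,y):=\left(\alpha y^{q^J},\ x^{q^J}+\gamma y^{q^J}\right)
\]
are semilinear bijections of $\K^2$, of exponents $I$ and $J$, and
\[
U_N=\{(v,\,Sv+Tv)\ :\ v\in\K^2\}.
\]

\begin{lemma}\label{lem:basis}
If $P$ has no roots in $\K$, then $Sv,Tv$ is a basis of $\K^2$ for every nonzero $v\in\K^2$.
\end{lemma}

\begin{proof}
For $v=(x,y)$ we have $\det(Sv,Tv)=x^{q^I+q^J}+\gamma x^{q^I}y^{q^J}-\alpha\beta y^{q^I+q^J}$. If $y=0$, this is $x^{q^I+q^J}\neq0$. Otherwise it equals $y^{q^I+q^J}P\big((x/y)^{q^{\min\{I,J\}}}\big)\neq0$.
\end{proof}

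\begin{theorem}\label{thm:scattered}
If $P$ has no roots in $\K$ and $\gcd(I,J,N)=1$, then $U_N$ is maximum scattered.
\end{theorem}

\begin{proof}
Being a graph, $U_N$ has $\fq$-dimension $2N$. If $v\neq0$ and $\lambda(v,Sv+Tv)\in U_N$, then $(S+T)(\lambda v)=\lambda(Sv+Tv)$, that is,
\[
(\lambda^{q^I}-\lambda)\,Sv+(\lambda^{q^J}-\lambda)\,Tv=0.
\]
Both coefficients vanish by Lemma \ref{lem:basis}, so $\lambda\in\F_{q^I}\cap\F_{q^J}\cap\F_{q^N}=\fq$.
\end{proof}

The next result takes the place of evasiveness.

\begin{theorem}\label{thm:schur}
If $P$ has no roots in $\K$ and $N>2\max\{I,J\}$, then every $\K$-linear map $M\colon\K^4\to\K^4$ with $M(U_N)\subseteq U_N$ is zero or invertible. In particular, $U_N$ is indecomposable.
\end{theorem}

\begin{proof}
Write $M(v,w)=(Av+Bw,\,Cv+Dw)$, with $A,B,C,D$ linear maps of $\K^2$. The inclusion $M(U_N)\subseteq U_N$ means that $C+D(S+T)=(S+T)\big(A+B(S+T)\big)$, that is,
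\begin{equation}\label{eq:key}
-C+(SA-DS)+(TA-DT)+SBS+(SBT+TBS)+TBT=0.
\end{equation}
The six summands have exponents $0,\ I,\ J,\ 2I,\ I+J,\ 2J$, all less than $N$. The largest exponent belongs to a single summand, either $SBS$ or $TBT$, which vanishes by Lemma \ref{lem:compare}. Since $S$ and $T$ are bijective, $B=0$. The remaining exponents $0,I,J$ are distinct, so the same lemma gives
\[
C=0,\qquad DS=SA,\qquad DT=TA.
\]
If $A$ is invertible, then so are $D=SAS^{-1}$ and $M$. Otherwise $Av=0$ for some $v\neq0$. Then $D$ annihilates both $Sv$ and $Tv$, so $D=0$ by Lemma \ref{lem:basis}. Hence $A=S^{-1}DS=0$ and $M=0$.

If $U_N$ were decomposable, the projection onto $V_1$ along $V_2$ would send $U_N$ into itself, while being neither zero nor invertible.
\end{proof}

It only remains to choose the extensions.

\begin{theorem}[{cf.\ \cite[Theorem 4.7]{BMNV}}]\label{thm:main}
Let $\gcd(I,J,n)=1$ and let $P$ have no roots in $\Fn$. Then $U_{\ell n}$ is maximum scattered and indecomposable for every prime $\ell>\max\{\deg P,2I,2J\}$. Thus $U^{I,J,n}_{\alpha,\beta,\gamma}$ has both properties over infinitely many extensions of $\Fn$.
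\end{theorem}

\begin{proof}
The degree over $\Fn$ of a root of $P$ in $\F_{q^{\ell n}}$ would divide $\ell$ and be at most $\deg P<\ell$, so the root would lie in $\Fn$. Hence $P$ has no roots in $\F_{q^{\ell n}}$. Moreover, $\gcd(I,J,\ell n)=1$ because $\ell\nmid I$, and $\ell n>2\max\{I,J\}$. Apply Theorems \ref{thm:scattered} and \ref{thm:schur} with $N=\ell n$.
\end{proof}

\begin{remark}
We take $I,J$ positive, as in the introduction of \cite{BMNV}, and this is necessary. If $I=0$, then $S$ is linear, and a linear change of coordinates turns $U_N$ into $\{(x,y,x^{q^J},y^{q^J}):x,y\in\K\}$, which is decomposable for every $N$. The case $J=0$ is symmetric.
\end{remark}

\subsection{Fields of small degree}\label{sec:small}

The evasiveness bound of \cite{BMNV} yields indecomposability only when $N>2\max\{I,J\}$. Reading \eqref{eq:key} modulo $N$ removes this restriction. In particular, one may take $N=n$ as soon as $n\geq5$.

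\begin{prop}\label{prop:small}
Let $I,J<N$ and $\gcd(I,J,N)=1$, and let $P$ have no roots in $\K$. If $N\geq5$, then the conclusions of Theorem \ref{thm:schur} hold.
\end{prop}

\begin{proof}
We compute exponents in $\Z/N\Z$. As $0,I,J$ are still distinct, only the equality $B=0$ needs a new proof. Since $I$ and $J$ generate $\Z/N\Z$ and $N\geq5$, neither $3I=3J=0$ nor $4I=4J=0$ can hold. Also, $I+J\notin\{I,J,2I,2J\}$.

Suppose that $2I=2J$. Then $2I\notin\{I,J\}$, and both $2I$ and $I+J$ are nonzero because their double is $4I=4J\neq0$. So the last three summands of \eqref{eq:key} share no exponent with the first three, and their sum $(S+T)B(S+T)$ vanishes. By Lemma \ref{lem:basis}, $S+T$ is injective, hence bijective, and $B=0$.

Suppose that $2I\neq2J$. If $SBS$ or $TBT$ is the only summand with its exponent, then $B=0$ as before. Otherwise $2I\in\{0,J\}$ and $2J\in\{0,I\}$, so $(2I,2J)$ is $(0,I)$, $(J,0)$ or $(J,I)$. The first two possibilities give $4I=4J=0$ and the third gives $3I=3J=0$, a contradiction.
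\end{proof}

\begin{remark}
The bound $N\geq5$ cannot be lowered. Take $q=n=N=4$, $(I,J)=(1,2)$, $\beta=\gamma=1$ and $\alpha\in\F_4\setminus\F_2$. A root $x\in\K$ of $P=X^5+X+\alpha$ would satisfy $x^4=1+\alpha/x$. The transformation $X\mapsto1+\alpha/X$ has order $5$, so $x\in\F_{4^5}\cap\K=\F_4$ and $\alpha=x^2+x\in\F_2$, which is false. Thus $P$ has no roots in $\K$.

Here $S^4=1$ and $T=GS^2$, where the linear map $G(x,y):=(\alpha y,x+y)$ commutes with $S$ and satisfies $G^2=G+\alpha$. Choose $\eta\in\F_{16}$ with $\eta^2+\eta=\alpha$ and put $A:=\alpha^2G+\eta$. Then $SA=(A+1)S$ and $A^2+A=G+1=G^4$. It follows that $B:=G$, $C:=G^3$, $D:=A+1$ satisfy \eqref{eq:key} and that $M^2=M$. As $B\neq0$, the image and the kernel of $M$ are nonzero, and they decompose $U_4$.
\end{remark}

\subsection{Evasiveness}\label{sec:evasive}

The evasiveness bound is of independent interest, since it controls the second generalized rank weight of the associated code. It too follows quickly from Lemma \ref{lem:basis}, with a standard count of monomials instead of B\'ezout's theorem.

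\begin{prop}[{cf.\ \cite[Theorem 4.5]{BMNV}}]\label{prop:evasive}
If $P$ has no roots in $\K$, then $\dim_{\fq}(U_N\cap H)\leq2\max\{I,J\}$ for every $2$-dimensional $\K$-subspace $H$ of $\K^4$.
\end{prop}

\begin{proof}
The argument is symmetric in $S$ and $T$, so let $I<J$. Project $H\subseteq\K^2\times\K^2$ to the first factor.

If the image lies in $\langle v\rangle_{\K}$ for some $v\neq0$, then $H$ is a hyperplane of $\langle v\rangle_{\K}\times\K^2$. In the basis $(v,0),(0,Sv),(0,Tv)$, the vectors of $U_N$ in this space have coordinates $(\lambda,\lambda^{q^I},\lambda^{q^J})$. The equation of $H$ becomes a nonzero polynomial in $\lambda$ of degree at most $q^J$, so $|U_N\cap H|\leq q^J$.

Otherwise $H$ is the graph of a linear map $E$, and $U_N\cap H$ is in bijection with $Z:=\{v\in\K^2: Tv=Ev-Sv\}$. Inverting the coefficient matrix of $T$, we see that on $Z$ both $x^{q^J}$ and $y^{q^J}$ agree with polynomials of total degree less than $q^J$. Every function $Z\to\K$ is given by a polynomial. By repeated substitution, it is therefore a linear combination of the monomials $x^iy^j$ with $0\leq i,j<q^J$. These functions form a space of dimension $|Z|$, so $|Z|\leq q^{2J}$.
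\end{proof}

\section{Open problems}\label{sec:open}

For $N>2\max\{I,J\}$, Proposition \ref{prop:evasive} shows that $U_N$ meets every $2$-dimensional $\K$-subspace in $\fq$-dimension less than $N$. For smaller $N$, Proposition \ref{prop:small} still excludes two complementary subspaces meeting $U_N$ in dimension $N$, but it says nothing about a single one.

\begin{problem}
Under the hypotheses of Proposition \ref{prop:small}, determine when $\dim_{\fq}(U_N\cap H)<N$ holds for all $2$-dimensional $\K$-subspaces $H$ of $\K^4$.
\end{problem}

\end{document}
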